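\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed,enumitem,indentfirst,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\slashed{D}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Solvability and multiplicity for super-Liouville equations\\ on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the super-Liouville equation with coefficient functions $h_1,h_2$ on the two-dimensional sphere. For even positive coefficients, Han and Zhou found a least-energy solution, whose spinor is non-zero under a spectral condition. Firstly, we remove all sign assumptions: for even coefficients, the equation is solvable if and only if $h_1$ or $h_2$ is positive somewhere. Secondly, we bound the number of nontrivial solutions from below by a relative Morse index. If $h_2$ is positive somewhere, this bound grows at least quadratically with the coupling strength, and it is infinite when $h_1\le0$. Moreover, for $h_2\ge0$ we replace the spectral condition by a strictly weaker one, which is necessary and sufficient for all least-energy solutions to be nontrivial. Finally, we obtain multiplicity without any symmetry, under a condition of Chang--Yang type.
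\end{abstract}

{\bf Keywords:} Super-Liouville equation; Dirac operator; least-energy solutions; multiplicity; sign-changing coefficients; relative Morse index

\section{Introduction}

The Liouville equation
\begin{equation}\label{Liouville}
-\Delta u=Ke^{2u}-1
\end{equation}
on the standard sphere $(\Sp,g_0)$ says that the metric $e^{2u}g_0$ has Gaussian curvature $K$. The Nirenberg problem asks for which $K$ it can be solved. Clearly $K$ must be positive somewhere, and Kazdan and Warner \cite{KW} found further obstructions. Moser \cite{Moser} proved that for even $K$ the sign condition is the only one. Chang and Yang \cite{CY1,CY2} replaced the symmetry by conditions on the critical points of $K$.

Jost, Wang and Zhou \cite{JWZ} began the analysis of the super-Liouville equation, which couples (\ref{Liouville}) to a Dirac equation. We consider it in the form
\begin{equation}\label{SL}
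\begin{cases}
-\Delta u=h_1e^{2u}-1+h_2e^u|\psi|^2,&\text{on }\Sp,\\
\D\psi=h_2e^u\psi,&\text{on }\Sp,
\end{cases}
\end{equation}
where $h_1,h_2$ are smooth functions, with extreme values $h_{i,\min}$ and $h_{i,\max}$. Unmarked integrals are over $(\Sp,g_0)$. We put
\[
S(u)=\int\big(|\nabla u|^2+2u\big),\qquad J(u)=S(u)-\int h_1e^{2u}+4\pi,\qquad
q_f(\psi)=\int\big(\langle\D\psi,\psi\rangle-f|\psi|^2\big).
\]
Solutions are the critical points of the energy $E(u,\psi)=J(u)+2q_{h_2e^u}(\psi)$. They are smooth and satisfy $E(u,\psi)=J(u)$. We call a solution \emph{nontrivial} if $\psi\not\equiv0$, and \emph{even} if $u(-x)=u(x)$. The group $Sp(1)$ of unit quaternions acts on the spinors and preserves (\ref{SL}). Solutions are called \emph{distinct} if they lie in different orbits.

When $h_1\equiv1$ and $h_2\equiv\rho$, Jevnikar, Malchiodi and Wu \cite{JMW2} showed that nontrivial solutions require $\rho>1$, and that bifurcation occurs at the eigenvalues of $\D$. For surfaces of higher genus and surfaces with boundary, see \cite{JMW1,HWZ}. For the related Dirac--Einstein system in higher dimensions, there are multiplicity results under symmetry \cite{MM} and perturbation results on spheres \cite{GMM,XXY}.

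When $h_1,h_2$ are even functions, the closest result is due to Han and Zhou \cite{HZ}. Define
\begin{equation}\label{cstar}
c^*=\inf\Big\{S(u):u\in H^1_{even}(\Sp),\ \int h_1e^{2u}=4\pi\Big\}.
\end{equation}
If $h_1\le0$, then $c^*=+\infty$. Otherwise, by \cite{Moser}, the infimum is attained at some $u^*$, and $(u^*,0)$ solves (\ref{SL}). For a bounded weight $f\ge0$, let $\lambda_1(f)\le\lambda_2(f)\le\cdots$ be the positive eigenvalues of $\D\psi=\lambda f\psi$, repeated with quaternionic multiplicity and set equal to $+\infty$ when they do not exist. The main theorem of \cite{HZ} gives, for \emph{positive} even $h_1,h_2$, one least-energy even solution, which is nontrivial if $\lambda_1(h_2e^{u^*})<1$.

Our first result extends this to coefficients of arbitrary sign. It is the exact analogue of Moser's theorem.

\begin{theorem}\label{thm-solve}
Let $h_1,h_2$ be smooth even functions. Then (\ref{SL}) has a solution if and only if $h_1$ or $h_2$ is positive somewhere. In that case the following hold.
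\begin{enumerate}[label=\roman*),leftmargin=*]
\item There are even solutions with $\int h_1e^{2u}\le4\pi$, and one of them has least energy. If $h_2\ge0$ or $h_1\le0$, every solution satisfies this inequality.
\item If $h_1\le0$, there is a sequence of nontrivial even solutions whose energies tend to $+\infty$.
\end{enumerate}
\end{theorem}

Next we count nontrivial solutions. Let $\cH_m$ be the closed span in $H^{1/2}$ of the eigenspinors of $\D$ with eigenvalue $\ge-m$. Its negative spectral part has quaternionic dimension $d_m=m(m+1)/2$. For $f\in L^\infty$, the \emph{relative Morse index} of $\D-f$ is the integer
\[
\nu(f)=\lim_{m\to\infty}\big(\operatorname{ind}(q_f|_{\cH_m})-d_m\big),
\]
where $\operatorname{ind}$ is the largest quaternionic dimension of a subspace on which the form is negative definite. We introduce the potential well
\[
W=\Big\{u\in H^1_{even}(\Sp):\int h_1e^{2u}<4\pi,\ J(u)<c^*\Big\},
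\]
which does not depend on $h_2$, and the number
\[
N=\sup\{\nu(h_2e^u):u\in W\cap L^\infty\}.
\]

\begin{theorem}\label{thm-mult}
Let $h_1,h_2$ be smooth even functions of arbitrary sign. Then (\ref{SL}) has at least $N$ distinct nontrivial solutions with $u\in W$. If $h_2=\rho h$ with $h$ positive somewhere, then $N\ge c\rho^2$ for all large $\rho$, where $c=c(h_1,h)>0$.
\end{theorem}

For $h_2\ge0$ this can be expressed by eigenvalues, and it settles when the least-energy solution is nontrivial. Put
\[
\Lambda_k=\inf\{\lambda_k(h_2e^u):u\in W\cap L^\infty\}.
\]

\begin{theorem}\label{thm-sharp}
Let $h_1,h_2$ be smooth even functions with $h_2\ge0$ and $h_2\not\equiv0$.
\begin{enumerate}[label=\roman*),leftmargin=*]
\item If $\Lambda_k<1$, there are at least $k$ distinct nontrivial even solutions of energy less than $c^*$. This is the case whenever $h_{1,\max}>0$ and $\lambda_k(h_2e^{u^*})<1$.
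\item Every least-energy even solution is nontrivial if and only if $\Lambda_1<1$.
\end{enumerate}
\end{theorem}

The condition of \cite{HZ} is far from necessary, even for positive coefficients.

\begin{proposition}\label{prop-example}
Let $h_1\equiv1$. For every $k\ge1$ there is a smooth even $h_2>0$ with $\lambda_1(h_2e^{u^*})>k$ and $N>k$. In particular, every least-energy even solution is nontrivial.
\end{proposition}

Finally, we drop the symmetry. Some hypothesis must take its place, because of the Kazdan--Warner type identity of \cite{HZ}. We assume the following.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item $h_2>0$ and $\langle\nabla h_1,\nabla h_2\rangle\ge0$ on $\Sp$.
\item There is a compact region $U\subset\Sp$, possibly disconnected, with smooth non-empty boundary along which $\nabla(h_1+h_2)$ points strictly into $U$. At each common critical point $p$ of $h_1$ and $h_2$,
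\[
\Delta h_1(p)<0,\ \Delta h_2(p)\le0\ \text{ if }p\in U,\qquad
\Delta h_1(p)>0,\ \Delta h_2(p)\ge0\ \text{ if }p\notin U.
\]
\item $U$ is not homeomorphic to a disc.
\end{enumerate}

\begin{theorem}\label{thm-nonsym}
Let $h_1,h_2$ be smooth functions satisfying {\rm(C1)--(C3)}.
\begin{enumerate}[label=\roman*),leftmargin=*]
\item If $h_1\le0$, then (\ref{SL}) has a sequence of nontrivial solutions whose energies tend to $+\infty$.
\item If $h_{1,\max}>0$, choose $s>0$ with $s^2h_{1,\max}<\min\{1,e^{s^2h_{1,\min}-1}\}$. If $s\,h_{2,\min}>k$ for an integer $k\ge1$, then (\ref{SL}) has at least $k(k+1)/2$ distinct nontrivial solutions. For $h_1\ge0$ it suffices that $h_{2,\min}^2>e\,k^2h_{1,\max}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $h_2$ be a positive constant. Then {\rm(C1)--(C3)} hold if $h_1$ is a Morse function with at least two local maxima and $\Delta h_1>0$ at all saddle points: take for $U$ a union of small discs around the maxima. For positive functions this is the hypothesis of \cite[Theorem II]{CY1}. Condition {\rm(C3)} cannot be omitted. Indeed, $h_1=x_3+const$ and $U=\{x_3\ge0\}$ satisfy {\rm(C1)} and {\rm(C2)}, but (\ref{KWid}) below excludes all solutions.
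\end{remark}

\begin{remark}
As in \cite{HZ}, least energy refers to the even class. We do not claim that $N$ is the exact number of solutions. If $h_2\le0$ and $h_{1,\max}>0$, we obtain only Moser's solution $(u^*,0)$. We also do not reach the general index-counting condition of \cite{CY2}.
\end{remark}

The idea of the proofs is to regard the length of $\psi$ as a Lagrange multiplier. We study $J$ on the set of pairs $(u,[\psi])$ with $q_{h_2e^u}(\psi)<0$ and $u$ in the well. There $J$ has no free critical points, and compactness holds whatever the signs of $h_1,h_2$. Potential wells go back to Payne and Sattinger \cite{PS}. We count with a relative form of the Fadell--Rabinowitz index \cite{FR}, passing to a Galerkin limit in the spirit of \cite{FLRW}. In the non-symmetric case we use the balancing method and the expansions of Chang and Yang \cite{CY1}, together with a pseudo-gradient at infinity in the sense of Bahri \cite{Bahri}.

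The paper is organized as follows. Section 2 fixes the setting, and Section 3 proves compactness in the well. Section 4, which is needed only for Theorem \ref{thm-nonsym}, treats the conformal parameter. Section 5 contains the counting argument, and Section 6 estimates $\nu$. The main results are proved in Section 7.

\section{Geometric and analytic settings}

\subsection{Spinors on the sphere}
Identify $\mathbb R^3$ with the imaginary quaternions. The spinor bundle of $\Sp$ is the restriction of that of $\mathbb R^3$. Thus spinors are maps $\psi:\Sp\to\mathbb H$, and the hypersurface formula \cite{Bar} reads
\[
\D\psi=\psi+\sum_{j=1}^2x\,e_j\,\partial_{e_j}\psi,
\]
where $e_1,e_2$ is an orthonormal basis of $T_x\Sp$. The eigenvalues are $\pm k$, $k\ge1$, each of quaternionic multiplicity $k$; see \cite{Ginoux}. The formula shows that $\D$ commutes with right multiplication by $Sp(1)$ and with the map $\psi(x)\mapsto\psi(-x)$. It also gives $\D(x\psi)=-x\D\psi$.

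\subsection{Sobolev spaces}
We write $(\cdot,\cdot)$ for the real $L^2$ product and $\|\cdot\|_p$ for the $L^p$ norm. Let $\cH$ be the space of $H^{1/2}$ spinors, with norm $\|\psi\|^2=(|\D|\psi,\psi)$ and spectral splitting $\cH=\cH^+\oplus\cH^-$. It embeds into $L^4$, and compactly into $L^p$ for $p<4$. Hence
\begin{equation}\label{Sob}
\int|f||\psi||\chi|\le C_S\|f\|_2\|\psi\|\|\chi\|.
\end{equation}
Testing with $\psi^+-\psi^-$, we see that
\begin{equation}\label{zeromode}
\D\psi=f\psi,\ \psi\ne0\quad\Longrightarrow\quad C_S\|f\|_2\ge1.
\end{equation}
The sequence defining $\nu(f)$ is non-increasing, because $\cH_m$ has quaternionic codimension $d_{m+1}-d_m$ in $\cH_{m+1}$. It is bounded, by comparison with the constants $\pm\|f\|_\infty$. So it is eventually constant. Clearly $\nu$ is monotone in $f$.

Splitting spinors into even and odd maps gives $\cH=\cH^{ev}\oplus\cH^{od}$. For $\psi$ in either summand, $|\psi|^2$ is even. If $f$ is even, the summands are $q_f$-orthogonal. Therefore
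\begin{equation}\label{additive}
\nu(f)=\nu^{ev}(f)+\nu^{od}(f),
\end{equation}
where the two terms are defined in the same way within each summand.

For functions we use Onofri's inequality \cite{Onofri}
\begin{equation}\label{Onofri}
S(u)\ge4\pi\log\Big(\frac1{4\pi}\int e^{2u}\Big),
\end{equation}
in which equality holds exactly when $e^{2u}g_0$ has constant curvature. The set
\[
\mathscr S=\Big\{v\in H^1(\Sp):\int x\,e^{2v}=0\Big\}
\]
is a closed submanifold of $H^1$, with conormal space spanned by the $x_je^{2v}$. It contains all even functions in $H^1$. Aubin's inequality \cite{Aubin}, with the non-optimal coefficient $3/4$, states that
\begin{equation}\label{Aubin}
\log\int e^{2v}\le\frac1{4\pi}S(v)-\frac1{16\pi}\int|\nabla v|^2+C,\qquad v\in\mathscr S.
\end{equation}
Recall also that $v\mapsto e^v$ maps weakly convergent sequences in $H^1$ to strongly convergent sequences in every $L^p$, $p<\infty$.

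\subsection{Conformal transformations}
A M\"obius transformation $\phi$ acts by $u_\phi=u\circ\phi+\frac12\log\det d\phi$. It also acts on spinors by an $\mathbb H$-linear map $\psi\mapsto\psi_\phi$, defined up to sign, with
\[
|\psi_\phi|=(\det d\phi)^{1/4}|\psi|\circ\phi,\qquad|\D\psi_\phi|=(\det d\phi)^{3/4}|\D\psi|\circ\phi.
\]
This action preserves $S(u)$ and $(\D\psi,\psi)$. It maps solutions of (\ref{SL}) to solutions with coefficients $h_i\circ\phi$ and the same energy; see \cite[Section 3]{HZ}. Differentiating $E$ along a one-parameter subgroup shows that every solution satisfies
\begin{equation}\label{KWid}
\int\big(X(h_1)e^{2u}+2X(h_2)e^u|\psi|^2\big)=0\quad\text{for all conformal vector fields }X.
\end{equation}

Let $\mathbb B\subset\mathbb R^3$ be the open unit ball. For $a=|a|p\in\mathbb B$ put $\eps=\eps(a)=\frac{1-|a|}{1+|a|}$. Let $\phi_a$ be the dilation $z\mapsto\eps z$ in the stereographic coordinate sending $p$ to $0$ and $-p$ to $\infty$, with $\phi_0=\mathrm{id}$. The map $(a,R)\mapsto\phi_a\circ R$ is a diffeomorphism from $\mathbb B\times SO(3)$ onto the M\"obius group. For each $u$ there is exactly one $a$ with $u_{\phi_a}\in\mathscr S$, namely the conformal barycenter of the measure $e^{2u}\mathrm dv$; see \cite{DE}.

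\subsection{The two cases}
We treat two cases at the same time.
\begin{itemize}[leftmargin=*]
\item \emph{Even case.} The $h_i$ are even, $\cV=H^1_{even}$, and $\cF$ is $\cH^{ev}$ or $\cH^{od}$. The parameter $a$ is fixed at $0$, and $c^*$ is given by (\ref{cstar}).
\item \emph{Non-symmetric case.} Conditions (C1)--(C3) hold, $\cV=\mathscr S$, $\cF=\cH$, and $a\in\mathbb B$. Here we set $c^*=-4\pi\log h_{1,\max}$ if $h_{1,\max}>0$, and $c^*=+\infty$ otherwise.
\end{itemize}
Write $h_i^a=h_i\circ\phi_a$ and $\cF_m=\cF\cap\cH_m$, with $\cF_\infty=\cF$. For $v\in\cV$ and $\psi\in\cF$, define
\[
J(v,a)=S(v)-\int h_1^ae^{2v}+4\pi,\qquad Q(v,a,\psi)=q_{h_2^ae^v}(\psi),\qquad E_a=J+2Q.
\]
In both cases $\cV$ is invariant under addition of constants. By (\ref{cstar}) or (\ref{Onofri}), respectively,
\begin{equation}\label{barrier}
v\in\cV,\quad\int h_1^ae^{2v}=4\pi\quad\Longrightarrow\quad J(v,a)=S(v)\ge c^*.
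\end{equation}
Hence, for $c<c^*$, the set
\[
W^c=\Big\{(v,a):\int h_1^ae^{2v}<4\pi,\ J(v,a)\le c\Big\}
\]
is both open and closed in $\{J\le c\}$. In the even case, critical points of $E_0$ on $\cV\times\cF$ solve (\ref{SL}), because both equations respect the parities.

\section{Compactness in the potential well}

\begin{lemma}\label{lem-well}
Let $c<c^*$. There are constants $\delta_0,C>0$ and an integer $\ell(c)\ge0$ such that the following hold for all $(v,a)\in W^c$, with $f=h_2^ae^v$.
\begin{enumerate}[label=\roman*),leftmargin=*]
\item $4\pi-\int h_1^ae^{2v}\ge\delta_0$ and $\|f\|_2\le C$.
\item If $C_S\|f\|_2\ge\frac12$, then $\|v\|_{H^1}\le C$.
\item $q_f$ is positive definite on the closed span of the eigenspinors with eigenvalue $>\ell(c)$.
\end{enumerate}
Moreover, one can take $\ell(c)=0$ if $c$ is sufficiently negative.
\end{lemma}

\begin{proof}
Let $b=\frac1{4\pi}\int h_1^ae^{2v}<1$. If $b>0$, we apply (\ref{barrier}) to $v-\frac12\log b$ and get
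\[
c^*\le S(v)-4\pi\log b\le c+4\pi(b-1-\log b).
\]
So $b$ is bounded away from $1$. Since $S(v)<J(v,a)\le c$, inequality (\ref{Aubin}) gives $\|f\|_2^2\le C_0e^{c/4\pi}$, with $C_0$ independent of $c$. This proves i).

Under the assumption of ii), $\int e^{2v}$ is bounded below. Then (\ref{Aubin}) bounds $\int|\nabla v|^2$ from above and $S(v)$ from below. Together with $S(v)\le c$, this bounds the mean of $v$.

If $C_S\|f\|_2<\frac12$, then $q_f$ is positive definite on $\cH^+$ by (\ref{Sob}). This is always the case when $c$ is sufficiently negative. Otherwise $\|f\|_4$ is bounded, by ii). On the span of the eigenspinors with eigenvalue $>\ell$, we then have
\[
\int|f||\psi|^2\le\|f\|_4\|\psi\|_4\|\psi\|_2\le C\ell^{-1/2}\|\psi\|^2.
\]
This proves iii).
\end{proof}

The next lemma replaces the Palais--Smale condition. In the even case it also holds for $\cF=\cH$.

\begin{lemma}\label{lem-PS}
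Let $c<c^*$ and $(v_n,a_n)\in W^c$ with $a_n\to a\in\mathbb B$. Let $\psi_n\in\cF_{m_n}$ with $\|\psi_n\|=1$, where $m_n\to\infty$ and $m_n=\infty$ is allowed. Let $t_n\in[0,1]$. Assume that $Q(v_n,a_n,\psi_n)\to0$. Assume also that the differential of $t_nJ+(1-t_n)Q$ with respect to $(v,\psi)$, on the product of $\cV$ and the unit sphere of $\cF_{m_n}$, tends to zero at these points.

Then, along a subsequence, $(v_n,\psi_n)\to(v,\psi)$ strongly and $t_n\to t\in(0,1)$. With $\Psi=\big(\frac{1-t}{2t}\big)^{1/2}\psi$, the pair $(v,\Psi)$ is a critical point of $E_a$ on $\cV\times\cF$.
\end{lemma}

\begin{proof}
Put $f_n=h_2^{a_n}e^{v_n}$, and assume $t_n\to t$. Varying $v$ by constants gives
\[
2t_n\Big(4\pi-\int h_1^{a_n}e^{2v_n}\Big)-(1-t_n)\int f_n|\psi_n|^2\to0.
\]
By Lemma \ref{lem-well} i) and (\ref{Sob}), this forces $t<1$. So the differential of $Q$ in $\psi$ tends to zero along the sphere. Its radial derivative $2Q$ tends to zero as well. Hence
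\begin{equation}\label{approx}
\psi_n^+-\psi_n^--\Pi_n|\D|^{-1}(f_n\psi_n)\to0\quad\text{in }\cH,
\end{equation}
where $\Pi_n$ is the orthogonal projection onto $\cF_{m_n}$.

It follows that $1\le C_S\|f_n\|_2+o(1)$. By Lemma \ref{lem-well} ii), $v_n$ is bounded in $H^1$. Passing to a subsequence, $v_n\rightharpoonup v$ and $\psi_n\rightharpoonup\psi$. Then $f_n\to f=h_2^ae^v$ in every $L^p$, and $f_n\psi_n\to f\psi$ in $L^2$. Now (\ref{approx}) shows that $\psi_n\to\psi$ strongly, and that $\D\psi=f\psi$. Since $\|\psi\|=1$ and $\ker\D=0$, we have $f\psi\not\equiv0$.

Suppose that $t=0$. Then $\int f|\psi|^2\xi=0$ for every even $\xi\in H^1$ in the even case, and for $\xi=1$ in the non-symmetric case. In the first case we take $\xi=h_2$, and in the second we use $f>0$. Both give $f\psi\equiv0$, a contradiction. Thus $t>0$.

In the non-symmetric case there are $\beta_n\in\mathbb R^3$ such that
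\[
2t_n\big(-\Delta v_n+1-h_1^{a_n}e^{2v_n}\big)-(1-t_n)f_n|\psi_n|^2-(\beta_n\cdot x)e^{2v_n}\to0\quad\text{in }H^{-1}.
\]
Testing with $x_j$ shows that $\beta_n$ is bounded, because the matrices $\int x_ix_je^{2v_n}$ have a positive definite limit. In the even case the same relation holds with $\beta_n=0$, in the dual of $H^1_{even}$. In both cases all terms except $\Delta v_n$ converge strongly along a subsequence. Hence $v_n\to v$ in $H^1$, and we can pass to the limit.
\end{proof}

\section{The conformal parameter}

In this section we are in the non-symmetric case. A critical point $(v,\Psi)$ of $E_a$ on $\mathscr S\times\cH$ solves
\begin{equation}\label{partial}
-\Delta v=(h_1^a+\beta\cdot x)e^{2v}-1+h_2^ae^v|\Psi|^2,\qquad\D\Psi=h_2^ae^v\Psi
\end{equation}
for some $\beta\in\mathbb R^3$. We remove the multiplier by the Kazdan--Warner argument, which is used for constant coefficients in \cite[Section 4]{JMW2}.

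\begin{lemma}\label{lem-natural}
If in addition $\partial_aE_a(v,\Psi)=0$, then $\beta=0$.
\end{lemma}

\begin{proof}
For a conformal vector field $X$, put $I(X)=\int\big(X(h_1^a)e^{2v}+2X(h_2^a)e^v|\Psi|^2\big)$. Applying (\ref{KWid}) to (\ref{partial}) gives
\[
I(X)=-\int X(\beta\cdot x)\,e^{2v}.
\]
If $X$ is a Killing field, then $X(\beta\cdot x)$ is linear in $x$. So $I(X)=0$, since $v\in\mathscr S$. For general $X$, with flow $\Phi_s$, write $\phi_a\circ\Phi_s=\phi_{a(s)}\circ R(s)$. Differentiating at $s=0$ expresses $I(X)$ as the sum of an $a$-derivative of $-E_a$ and the value of $I$ on a Killing field. Thus $I\equiv0$. The choice $X=\nabla(\beta\cdot x)$ gives $\beta=0$.
\end{proof}

We use $(p,\eps)$ as coordinates on $\mathbb B\setminus\{0\}$. The following is a version of the asymptotic formula in \cite[Section 5]{CY1}.

\begin{lemma}\label{lem-expand}
Let $h$ be smooth and $P(a)=\int(h\circ\phi_a)\mu$. As $\eps\to0$, uniformly in $p$ and for $\mu$ bounded in $W^{1,4}(\Sp)$,
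\begin{align*}
\nabla_pP&=\Big(\int\mu\Big)\nabla h(p)+O(\eps),\\
\eps\,\partial_\eps P&=16\pi\,\mu(-p)\Delta h(p)\,\eps^2\log\frac1\eps+O\big(\eps|\nabla h(p)|+\eps^2\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $X$ be a Killing field, with flow $R_s$. Since $\phi_{R_sa}=R_s\phi_aR_s^{-1}$ and $\int X\mu=0$,
\[
\frac{d}{ds}\Big|_{s=0}P(R_sa)=\int\big((Xh)\circ\phi_a\big)\mu+\int\big(h\circ\phi_a-h(p)\big)X\mu.
\]
In the stereographic coordinate, the area element is $4(1+|z|^2)^{-2}\mathrm dz$, and $\operatorname{dist}(\phi_a(z),p)\le2\eps|z|$. So this distance is $O(\eps)$ in $L^{4/3}$. The first formula follows from H\"older's inequality.

Writing $h$ and $\mu$ in the same coordinate, we have
\[
\eps\,\partial_\eps P=\int_{\mathbb R^2}F(\eps z)\,\mu(z)\,\frac{4\,\mathrm dz}{(1+|z|^2)^2},\qquad F(y)=y\cdot\partial h(y).
\]
The function $F$ is bounded, so the region $|z|>1/\eps$ contributes $O(\eps^2)$. For $|y|\le1$,
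\[
F(y)=y\cdot\partial h(0)+\partial^2h(0)(y,y)+O(|y|^3).
\]
The linear term contributes $O(\eps|\nabla h(p)|)$, and the remainder contributes $O(\eps^2)$. By Morrey's inequality, $|\mu(z)-\mu(-p)|\le C(1+|z|)^{-1/2}$. So in the quadratic term we may replace $\mu$ by $\mu(-p)$, with error $O(\eps^2)$. The angular mean of $\partial^2h(0)(z,z)$ is $2|z|^2\Delta h(p)$. Finally,
\[
\int_{|z|<1/\eps}\frac{4|z|^2\,\mathrm dz}{(1+|z|^2)^2}=8\pi\log\frac1\eps+O(1).\qedhere
\]
\end{proof}

Choose a smooth function $\zeta$ on $\Sp$ that is negative in the interior of $U$, zero on $\partial U$, and positive outside $U$. Let $Z$ be the vector field on $\mathbb B\setminus\{0\}$ given by
\[
\dot p=\nabla(h_1+h_2)(p),\qquad\dot\eps=\zeta(p)\,\eps.
\]

\begin{lemma}\label{lem-boundary}
For each $c_1<c^*$ there is $\eps_0\in(0,\frac14)$ with the following property. If $(v,a)\in W^{c_1}$, $\eps(a)\le3\eps_0$, and $(v,\Psi)$ solves (\ref{partial}), then $\partial_ZE_a(v,\Psi)<0$.
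\end{lemma}

\begin{proof}
We first derive estimates that are uniform in $a$. Let $f=h_2^ae^v>0$. Integrating (\ref{partial}) gives
\[
\int f|\Psi|^2=4\pi-\int h_1^ae^{2v}\in[\delta_0,C].
\]
In particular $\Psi\ne0$. By (\ref{zeromode}) and Lemma \ref{lem-well} ii), $v$ is bounded in $H^1$. Next,
\[
\|\Psi\|^2=\int f\langle\Psi,\Psi^+-\Psi^-\rangle\le\Big(\int f|\Psi|^2\Big)^{1/2}\big(C_S\|f\|_2\big)^{1/2}\|\Psi\|,
\]
so $\Psi$ is bounded in $\cH$. Testing the first equation with $\beta\cdot x$ bounds $\beta$.

Elliptic estimates now bound $\Psi$ in $W^{1,3}\subset L^\infty$, then $v$ in $W^{2,2}$, and then $\Psi$ in $W^{1,4}$. Only the sup norms of the $h_i^a$ enter here. Thus $\mu_1=e^{2v}$ and $\mu_2=2e^v|\Psi|^2$ are bounded in $W^{1,4}$, with $\mu_1\ge1/C$ and $\int\mu_2\ge1/C$.

Put $g=|\nabla h_1(p)|+|\nabla h_2(p)|$. By Lemma \ref{lem-expand} and (C1),
\[
-\partial_ZE_a\ge\frac{g^2}{C}-C(\eps g+\eps^2)+16\pi\,\Theta\,\eps^2\log\frac1\eps,\qquad
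\Theta=\zeta(p)\sum_{i=1}^2\mu_i(-p)\Delta h_i(p).
\]
By (C2) and the bounds on the $\mu_i$, there is $\theta>0$ such that $\Theta\ge\theta$ whenever $g\le\theta$. If $g>\theta$, the first term dominates for small $\eps$. If $g\le\theta$, we use $C\eps g\le g^2/C+C'\eps^2$, and the last term dominates.
\end{proof}

With this $\eps_0$, define the open sets
\[
\cA=\{p\in\operatorname{int}U,\ \eps<2\eps_0\},\qquad\cB=\{\eps>\eps_0\}\cup\cA.
\]
Call a vector at $a$ \emph{admissible} if either $\eps(a)>3\eps_0$, or the vector is a non-negative multiple of $Z(a)$.

Both $\cA$ and $\cB$ are forward invariant along curves with admissible velocity. Indeed, in $\cA$ the point $p$ stays in $\operatorname{int}U$ by (C2), and $\dot\eps\le0$. Outside $\cA$ we have $\dot\eps\ge0$ whenever $\eps<2\eps_0$.

All cohomology is singular, with $\mathbb Z_2$ coefficients. Since $\{\eps>\eps_0\}$ is a ball, excision gives $\mathrm H^*(\cB,\cA)\cong\widetilde{\mathrm H}^{*-1}(U)$. This is non-zero by (C3). We fix a non-zero homogeneous class $\alpha\in\mathrm H^*(\cB,\cA)$.

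In the even case we put $\cB=\{0\}$, $\cA=\emptyset$ and $\alpha=1$. All conditions below that involve $a$ are then void.

\section{A counting principle}

Let $j_m=\dim_{\mathbb R}(\cF_m\cap\cH^-)$.

\begin{proposition}\label{prop-count}
Let $c_1<c^*$ and $n\ge1$. Suppose that $v_0\in\cV$ satisfies $(v_0,a)\in W^{c_1}$ and $J(v_0,a)<c_1$ for all $a\in\cB$. Suppose also that, for each large $m$, there is a subspace $V_m\subset\cF_m$ of real dimension $j_m+4n$ on which $Q(v_0,a,\cdot)$ is negative definite for all $a\in\cB$.

Then (\ref{SL}) has at least $n$ distinct nontrivial solutions of energy at most $c_1$. If $c_0\le c_1$ and $2n>\ell(c_0)(\ell(c_0)+1)$, there is a nontrivial solution with energy in $[c_0,c_1]$. In the even case, all these solutions have $u\in W$ and $\psi\in\cF$.
\end{proposition}

\begin{proof}
Let $\mathcal M_m=\cV\times\mathbb B\times\mathbb P(\cF_m)$, where the factor $\mathbb B$ is omitted in the even case. Here $\mathbb P$ denotes the real projective space, and we evaluate $Q$ on unit representatives. Lengths and distances are those induced by $H^1\times\mathbb R^3\times\cH$. Let $w$ be the pull-back of the generator of $\mathrm H^1(\mathbb P(\cF))$.

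Let $\cK_c$ be the set of $(v,a,[\psi])\in\mathcal M_\infty$ such that $(v,a)\in W^c$, $J(v,a)=c$, and $(v,\Psi)$ solves (\ref{SL}) with coefficients $h_i^a$ for some non-zero real multiple $\Psi$ of $\psi$. We transform such a pair by $\phi_a^{-1}$. By uniqueness of the barycenter, different $Sp(1)$-orbits in $\cK_c$ give distinct nontrivial solutions of (\ref{SL}), of energy $c$.

\medskip\noindent\emph{Step 1: the index.} For $c<c^*$ consider the open subsets
\[
Y_m^c=\{(v,a)\in W^c,\ a\in\cB,\ J<c,\ Q<0\},\qquad A_m^c=Y_m^c\cap\{a\in\cA\}
\]
of $\mathcal M_m$. Define
\begin{gather*}
i_m(c)=\min\{k\ge0:w^k\alpha=0\text{ in }\mathrm H^*(Y_m^c,A_m^c)\},\\
\iota(c)=\max\big\{0,\ \liminf_{m\to\infty}(i_m(c)-j_m)\big\}.
\end{gather*}
Both are non-decreasing in $c$.

By Lemma \ref{lem-well} iii), on $Y_m^c$ the spinor has non-zero projection onto the span in $\cF$ of the eigenspinors with eigenvalues in $[-m,\ell(c)]$. So $w$ is pulled back from the projective space of this span. Counting dimensions,
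\begin{equation}\label{upper}
\iota(c)\le2\ell(c)(\ell(c)+1).
\end{equation}
In particular, $\iota$ is finite, and it vanishes for very negative $c$.

On the other hand, $(Y_m^{c_1},A_m^{c_1})$ contains $\{v_0\}\times(\cB,\cA)\times\mathbb P(V_m)$. On this pair $w^{j_m+4n-1}\alpha\ne0$, by the K\"unneth formula. Hence
\begin{equation}\label{lower}
\iota(c_1)\ge4n.
\end{equation}

Now fix $c\le c_1$ such that $\cK_c$ consists of finitely many orbits. Put $\gamma=0$ if $\cK_c=\emptyset$, and $\gamma=4$ otherwise. We shall prove that
\begin{equation}\label{jump}
\iota(c+\delta')\le\iota(c-\delta')+\gamma\quad\text{for some }\delta'>0.
\end{equation}
Each orbit is a copy of $\mathbb{RP}^3$. So for small $\sigma>0$ we have $w^\gamma=0$ on the open $2\sigma$-neighborhood $\mathcal O$ of $\cK_c$.

\medskip\noindent\emph{Step 2: descent directions.} For small $\delta>0$, let $C_{m,\delta}\subset\mathcal M_m$ be the closed set defined by
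\[
(v,a)\in W^{c+\delta},\qquad J\ge c-\delta,\qquad Q\le0,\qquad\eps(a)\ge\eps_0,\qquad\operatorname{dist}(\cdot,\cK_c)\ge\sigma.
\]
Call a tangent vector admissible if its $a$-component is admissible. We claim that, for some $\delta>0$ and all large $m$, each $y\in C_{m,\delta}$ with $Q(y)\ge-\delta$ has an admissible tangent vector $X$ with
\[
|X|\le1,\qquad dJ(X)<-\delta,\qquad dQ(X)<-\delta.
\]
The claim then also holds for every smaller $\delta$.

Suppose that it fails at points $y_k$, with $\delta_k\to0$ and $m_k\to\infty$. The admissible vectors of length at most $1$ form a convex set. Its image under $(dJ,dQ)$ misses the quadrant $(-\infty,-\delta_k)^2$. By separation, there is $t_k\in[0,1]$ with
\begin{equation}\label{separate}
t_k\,dJ(X)+(1-t_k)\,dQ(X)\ge-\delta_k\quad\text{for all admissible }X\text{ at }y_k\text{ with }|X|\le1.
\end{equation}
All variations of $(v,\psi)$ are admissible, and $a_k$ stays in a compact set. So Lemma \ref{lem-PS} applies. Along a subsequence, $y_k\to y=(v,a,[\psi])$, where $(v,a)\in W^c$, $J(v,a)=c$, and $(v,\Psi)$ is a critical point of $E_a$.

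In the even case this means that $y\in\cK_c$. Consider the non-symmetric case. If $\eps(a_k)\le3\eps_0$ infinitely often, then (\ref{separate}) gives $\partial_ZE_a(v,\Psi)\ge0$, contrary to Lemma \ref{lem-boundary}. Otherwise (\ref{separate}) gives $\partial_aE_a(v,\Psi)=0$, and $y\in\cK_c$ by Lemma \ref{lem-natural}. But $\operatorname{dist}(y,\cK_c)\ge\sigma$. This contradiction proves the claim.

At the points of $C_{m,\delta}$ with $Q<-\delta$, we take the unit vector $X$ that decreases $v$ by a constant. It satisfies $dJ(X)<-\delta$ if $\delta$ is small, by Lemma \ref{lem-well} i).

\medskip\noindent\emph{Step 3: deformation.} We extend these vectors locally, keeping the $a$-component a non-negative multiple of $Z$ where required, and glue them by a partition of unity. This gives a locally Lipschitz admissible vector field $X$ on $\mathcal M_m$ which vanishes for $\eps(a)\le\eps_0/2$ and satisfies
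\[
|X|\le2,\qquad dJ(X)\le0,\qquad dJ(X)\le-\delta\ \text{ on }C_{m,\delta},\qquad dQ(X)\le0\ \text{ where }Q\ge-\delta.
\]
Its flow $\eta_t$ exists for all $t\ge0$. By (\ref{barrier}) and the invariance of $\cA$ and $\cB$, it preserves all the sets $Y_m^b$ and $A_m^b$ with $b<c^*$.

Put $\delta'=\min\{\delta,\delta\sigma/8\}$, $Y=Y_m^{c+\delta'}$ and $A=A_m^{c+\delta'}$. Then
\begin{equation}\label{deform}
\eta_{\sigma/2}(Y\setminus\mathcal O)\subset Y_m^{c-\delta'}\cup A.
\end{equation}
Indeed, during the time $\sigma/2$, a trajectory starting outside $\mathcal O$ stays at distance at least $\sigma$ from $\cK_c$. If it does not end in $Y_m^{c-\delta'}\cup A$, it stays in $C_{m,\delta}$. Then $J$ drops by at least $\delta\sigma/2>2\delta'$, which is impossible.

Let $Y_1=Y\cap\eta_{\sigma/2}^{-1}(Y_m^{c-\delta'}\cup A)$ and $Y_2=Y\cap\mathcal O$. These open sets cover $Y$ by (\ref{deform}), and $A\subset Y_1$. Let $i=i_m(c-\delta')$. By excision, $w^i\alpha$ vanishes on $(Y_m^{c-\delta'}\cup A,A)$. By homotopy invariance it vanishes on $(Y_1,A)$, so it comes from $\mathrm H^*(Y,Y_1)$. Also $w^\gamma$ comes from $\mathrm H^*(Y,Y_2)$. Their product comes from $\mathrm H^*(Y,Y)=0$.

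Thus $i_m(c+\delta')\le i_m(c-\delta')+\gamma$ for all large $m$. Since $\delta'$ does not depend on $m$, this proves (\ref{jump}).

\medskip\noindent\emph{Step 4: conclusion.} If some $\cK_c$ with $c\le c_1$ contains infinitely many orbits, the first assertion is clear. Otherwise, by (\ref{jump}), the monotone integer-valued function $\iota$ jumps in $(-\infty,c_1]$ only where $\cK_c\ne\emptyset$, and by at most $4$. By (\ref{upper}) and (\ref{lower}), there are at least $n$ such levels.

Finally, if $\cK_c=\emptyset$ for all $c\in[c_0,c_1]$, then $4n\le\iota(c_1)=\iota(c_0)\le2\ell(c_0)(\ell(c_0)+1)$. This proves the second assertion.
\end{proof}

\section{Estimates for the relative Morse index}

We use a form of the Birman--Schwinger principle. Write $\D_b=\D+b$.

\begin{lemma}\label{lem-BS}
Let $b\ge0$ and $0\le g\in L^\infty$. Let $V$ be a finite-dimensional quaternionic space of $H^1$ spinors. Suppose that each $\varphi\in V\setminus\{0\}$ satisfies $\D_b\varphi=g\chi$ for some $\chi\in L^2$ with $\int g|\chi|^2<(\D_b\varphi,\varphi)$. Then
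\[
\nu(g-b)\ge\dim_{\mathbb H}V-\tfrac12b(b+1).
\]
\end{lemma}

\begin{proof}
Let $G$ be the closed span of the eigenspinors of $\D$ with eigenvalue $<-b$. Take $\psi=\varphi+\xi$ with $\varphi\in V$ and $\xi\in G$, and let $\chi=0$ if $\varphi=0$. From $g|\psi|^2\ge2g\langle\chi,\psi\rangle-g|\chi|^2$ we obtain
\begin{align*}
q_{g-b}(\psi)&\le(\D_b\psi,\psi)-2(\D_b\varphi,\psi)+\int g|\chi|^2\\
&=(\D_b\xi,\xi)-(\D_b\varphi,\varphi)+\int g|\chi|^2.
\end{align*}
This is negative unless $\varphi=\xi=0$. Hence $V\cap G=0$, and $q_{g-b}$ is negative definite on $V\oplus G$. For $m\ge b$, the intersection of this space with $\cH_m$ has quaternionic dimension $\dim_{\mathbb H}V+d_m-d_{\lfloor b\rfloor}$.
\end{proof}

\begin{lemma}\label{lem-index}
Let $f\in L^\infty$.
\begin{enumerate}[label=\roman*),leftmargin=*]
\item If $f\ge0$ and $\lambda_k(f)<1$, then $\nu(f)\ge k$.
\item There are absolute constants $R,\kappa>0$ with the following property. If $0<r\le1$, $\tau r\ge R$, $0\le b\le\tau/R$ and $f\ge\tau\mathbf 1_{B_r(p)}-b$, then
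\[
\nu(f)\ge\kappa\tau^2r^2-\tfrac12b(b+1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) Take $b=0$ and $g=f$. Let $V$ be spanned by the solutions of $\D\varphi=\lambda f\varphi$ with $0<\lambda<1$. Decompose $\varphi=\sum\varphi_\lambda$ into eigenspinors, which are orthogonal for the weight $f$, and put $\chi=\sum\lambda\varphi_\lambda$. For $\varphi\ne0$,
\[
(\D\varphi,\varphi)-\int f|\chi|^2=\sum\lambda(1-\lambda)\int f|\varphi_\lambda|^2>0.
\]
So Lemma \ref{lem-BS} applies.

ii) The form $(\D\varphi,\varphi)$ does not vanish identically on smooth spinors supported in an open hemisphere. It changes sign under $\varphi\mapsto x\varphi$. So one such spinor has $(\D\varphi,\varphi)=1$. We transplant it by M\"obius transformations. In every ball of radius $s\le1$ we obtain a compactly supported spinor $\varphi$ with
\[
(\D\varphi,\varphi)=1,\qquad\|\varphi\|_2^2\le C_1s,\qquad\|\D\varphi\|_2^2\le C_1/s.
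\]
Take $R=5C_1$ and $s=R/\tau\le r$. Since $b\le1/s$,
\[
\tau^{-1}\|\D_b\varphi\|_2^2\le\frac{4C_1}{\tau s}<1\le(\D_b\varphi,\varphi).
\]
The ball $B_r(p)$ contains at least $\kappa\tau^2r^2$ disjoint balls of radius $s$, for an absolute constant $\kappa>0$. Let $V$ be the quaternionic span of the corresponding spinors. We apply Lemma \ref{lem-BS} with $g=\tau\mathbf 1_{B_r(p)}$ and $\chi=\tau^{-1}\D_b\varphi$, and use the monotonicity of $\nu$.
\end{proof}

\section{Existence and multiplicity of solutions}

\noindent\textbf{Proof of Theorem \ref{thm-mult}.}
Let $v_0\in W\cap L^\infty$ and $f=h_2e^{v_0}$. Choose $c_1$ with $J(v_0)<c_1<c^*$. If $\nu^{ev}(f)\ge1$, Proposition \ref{prop-count} applies with $\cF=\cH^{ev}$ and $n=\nu^{ev}(f)$. The same holds for $\cH^{od}$. Solutions with spinors of different parity are distinct. By (\ref{additive}), we obtain at least $\nu(f)$ distinct nontrivial solutions with $u\in W$. Taking the supremum over $v_0$ proves the first assertion.

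Now let $h$ be even and positive on $\overline{B_r(p)}$, where $r\le1$. Fix $\theta>0$ with $\theta\le1/R$ and $\theta^2\le\kappa r^2/2$. Choose a smooth even $u_0$ that is large on $\pm B_r(p)$ and very negative on $\{h\le0\}$, so that $he^{u_0}\ge\mathbf 1_{B_r(p)}-\theta$. Lemma \ref{lem-index} ii) with $b=\theta\tau$ gives
\begin{equation}\label{growth}
\nu(\tau he^{u_0})\ge\tfrac12\kappa r^2\tau^2\quad\text{for all large }\tau.
\end{equation}
For a large constant $T$, depending only on $h_1$ and $u_0$, we have $u_0-T\in W$. Taking $\tau=\rho e^{-T}$ proves the second assertion.\qed

\

\noindent\textbf{Proof of Theorem \ref{thm-solve}.}
Every solution satisfies
\begin{equation}\label{GB}
\int\big(h_1e^{2u}+h_2e^u|\psi|^2\big)=4\pi.
\end{equation}
So $h_1$ or $h_2$ must be positive somewhere. Also $\int h_1e^{2u}\le4\pi$ if $h_2\ge0$ or $h_1\le0$.

If $h_{1,\max}>0$, then $(u^*,0)$ is a solution. Suppose instead that $h_1\le0$ and $h_{2,\max}>0$. Then $c^*=+\infty$ and $W=H^1_{even}$. Apply (\ref{growth}) with $h=h_2$, and let $v_0=u_0+\log\tau$. As $\tau\to\infty$, the larger of $\nu^{ev}(h_2e^{v_0})$ and $\nu^{od}(h_2e^{v_0})$ tends to infinity. For any given $c_0$, Proposition \ref{prop-count} therefore gives a nontrivial even solution of energy at least $c_0$. This proves existence and ii).

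It remains to minimize the energy over the non-empty set of even solutions with $\int h_1e^{2u}\le4\pi$. If no member has energy below $c^*$, then $c^*<\infty$, and $(u^*,0)$ is a minimizer. Otherwise, by (\ref{barrier}), there is a minimizing sequence $(u_n,\Psi_n)$ with $(u_n,0)\in W^c$ for some $c<c^*$. By (\ref{GB}), $\Psi_n\ne0$. We apply Lemma \ref{lem-PS} with
\[
\cF=\cH,\qquad m_n=\infty,\qquad\psi_n=\Psi_n/\|\Psi_n\|,\qquad t_n=(1+2\|\Psi_n\|^2)^{-1}.
\]
A subsequence of $(u_n,\Psi_n)$ converges strongly. Its limit is a solution of least energy.\qed

\

\noindent\textbf{Proof of Theorem \ref{thm-sharp}.}
i) If $\Lambda_k<1$, then $N\ge k$ by Lemma \ref{lem-index} i), and Theorem \ref{thm-mult} applies. If $h_{1,\max}>0$, then for $t>0$
\[
J(u^*-t)=c^*-4\pi\big(2t-1+e^{-2t}\big)<c^*.
\]
So $u^*-t\in W$. Letting $t\to0$ gives $\Lambda_k\le\lambda_k(h_2e^{u^*})$.

ii) Even solutions with $\psi\equiv0$ have energy at least $c^*$. If $c^*<\infty$, this value is attained by $(u^*,0)$. Hence all least-energy even solutions are nontrivial if and only if some even solution has energy below $c^*$. By i), this holds when $\Lambda_1<1$.

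Conversely, let $(u,\psi)$ be an even solution of energy below $c^*$. Then $\psi\not\equiv0$, and $u\in W$ by (\ref{GB}) and (\ref{barrier}). Since $W$ is open, $u+t\in W$ for small $t>0$. The Dirac equation gives $\Lambda_1\le\lambda_1(h_2e^{u+t})\le e^{-t}<1$.\qed

\

\noindent\textbf{Proof of Proposition \ref{prop-example}.}
By (\ref{Onofri}) and its equality case, $c^*=0$ and $u^*\equiv0$. Let $d$ be the distance to a pair of antipodal points $\pm p$. For small $\delta>0$, put
\[
T=\log\frac1\delta,\qquad u=\min\Big\{T,\ \log^+\frac1d\Big\}-\frac58T.
\]
Then
\[
\int|\nabla u|^2\le4\pi T,\qquad\int2u\le C-5\pi T,\qquad\int e^{2u}\le CTe^{-5T/4}.
\]
Hence $u\in W$ for small $\delta$.

Choose a smooth even $h_2$ with $0<h_2\le\delta^{-3/4}$, such that $h_2=\delta^{-3/4}$ on $\{d\le\delta\}$ and $h_2\le\delta$ on $\{d\ge2\delta\}$. Then $\|h_2\|_2\le C\delta^{1/4}$, so $\lambda_1(h_2)\ge\delta^{-1/4}/C$ by (\ref{zeromode}). On the other hand, $h_2e^u=\delta^{-9/8}$ on $B_\delta(p)$. Lemma \ref{lem-index} ii) with $b=0$ gives $N\ge\kappa\delta^{-1/4}$.

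Both lower bounds exceed $k$ for small $\delta$. By Theorem \ref{thm-mult}, there is then an even solution of energy below $c^*$. So every least-energy even solution is nontrivial.\qed

\

\noindent\textbf{Proof of Theorem \ref{thm-nonsym}.}
We work in the non-symmetric case and take the constant $v_0=\log s\in\mathscr S$. For every $a\in\mathbb B$,
\[
\int h_1^ae^{2v_0}\le4\pi s^2h_{1,\max},\qquad J(v_0,a)\le4\pi\big(\log s^2+1-s^2h_{1,\min}\big).
\]
Under the hypothesis of ii), the first bound is less than $4\pi$ and the second is less than $c^*$. If $h_1\le0$, this is true for every $s>0$. Choose $c_1$ strictly between the second bound and $c^*$.

Suppose that $s\,h_{2,\min}>k$. Let $V_m$ be spanned by the eigenspinors of $\D$ with eigenvalues in $[-m,k]$. Its real dimension is $j_m+4n$, where $n=k(k+1)/2$. On $V_m$,
\[
Q(v_0,a,\psi)\le(k-s\,h_{2,\min})\|\psi\|_2^2.
\]
So Proposition \ref{prop-count} gives $n$ distinct nontrivial solutions. If $h_1\ge0$, every $s$ with $e\,s^2h_{1,\max}<1$ is allowed. This proves ii).

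If $h_1\le0$, we can take $k$ arbitrarily large. The number $\ell(c_0)$ does not depend on $k$ or $c_1$. Hence the second assertion of Proposition \ref{prop-count} gives nontrivial solutions of energy at least $c_0$, for every $c_0$. This proves i).\qed

\small
\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin. Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire. \emph{J. Funct. Anal.}, 32:148--174, 1979.

\bibitem{Bahri} A. Bahri. \emph{Critical points at infinity in some variational problems}. Pitman Research Notes in Mathematics 182, Longman, 1989.

\bibitem{Bar} C. B\"ar. Extrinsic bounds for eigenvalues of the Dirac operator. \emph{Ann. Global Anal. Geom.}, 16:573--596, 1998.

\bibitem{CY1} S.-Y. A. Chang and P. C. Yang. Prescribing Gaussian curvature on $S^2$. \emph{Acta Math.}, 159:215--259, 1987.

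\bibitem{CY2} S.-Y. A. Chang and P. C. Yang. Conformal deformation of metrics on $S^2$. \emph{J. Differential Geom.}, 27:259--296, 1988.

\bibitem{DE} A. Douady and C. J. Earle. Conformally natural extension of homeomorphisms of the circle. \emph{Acta Math.}, 157:23--48, 1986.

\bibitem{FR} E. R. Fadell and P. H. Rabinowitz. Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems. \emph{Invent. Math.}, 45:139--174, 1978.

\bibitem{FLRW} G. Fournier, D. Lupo, M. Ramos, and M. Willem. Limit relative category and critical point theory. \emph{Dynamics Reported}, 3:1--24, 1994.

\bibitem{Ginoux} N. Ginoux. \emph{The Dirac spectrum}. Lecture Notes in Mathematics 1976, Springer, 2009.

\bibitem{GMM} C. Guidi, A. Maalaoui, and V. Martino. Existence results for the conformal Dirac-Einstein system. arXiv:2001.07412.

\bibitem{HWZ} M. Han, R. Wu, and C. Zhou. Existence of solutions to a super-Liouville equation with boundary conditions. arXiv:2411.06930.

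\bibitem{HZ} M. Han and C. Zhou. On the super-Liouville equations on the sphere. arXiv:2509.16712.

\bibitem{JMW1} A. Jevnikar, A. Malchiodi, and R. Wu. Existence results for a super-Liouville equation on compact surfaces. arXiv:1909.12260.

\bibitem{JMW2} A. Jevnikar, A. Malchiodi, and R. Wu. Existence results for super-Liouville equations on the sphere via bifurcation theory. arXiv:2003.05340.

\bibitem{JWZ} J. Jost, G. Wang, and C. Zhou. Super-Liouville equations on closed Riemann surfaces. \emph{Comm. Partial Differential Equations}, 32:1103--1128, 2007.

\bibitem{KW} J. L. Kazdan and F. W. Warner. Curvature functions for compact 2-manifolds. \emph{Ann. of Math.}, 99:14--47, 1974.

\bibitem{MM} A. Maalaoui and V. Martino. Characterization of the Palais-Smale sequences for the conformal Dirac-Einstein problem and applications. arXiv:1705.05260.

\bibitem{Moser} J. Moser. On a nonlinear problem in differential geometry. In \emph{Dynamical systems}, pages 273--280. Academic Press, 1973.

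\bibitem{Onofri} E. Onofri. On the positivity of the effective action in a theory of random surfaces. \emph{Comm. Math. Phys.}, 86:321--326, 1982.

\bibitem{PS} L. E. Payne and D. H. Sattinger. Saddle points and instability of nonlinear hyperbolic equations. \emph{Israel J. Math.}, 22:273--303, 1975.

\bibitem{XXY} K. Xu, T. Xu, and M. Yang. Coupling perturbations of the conformal Einstein-Dirac system on round spheres. arXiv:2610.32172.

\end{thebibliography}
\end{document}
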